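# A short proof of the Benea–Muscalu sparse domination theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benea and Muscalu proved sparse and multiple vector-valued bounds for multilinear Fourier multipliers that are singular along a subspace. We give a short, self-contained proof in the full range, including quasi-Banach and $L^\infty$ spaces. The scalar estimate comes from one $L^2$ computation and a selection of single wave packet coefficients. The rest follows from an argument that does not depend on the operator. We use no tree sizes, energy decomposition, John–Nirenberg inequality or multilinear interpolation.

## 1. Introduction

### The theorem

Put $N=n+1$ and $\Gamma=\{\xi\in\mathbb R^N:\xi_1+\dots+\xi_N=0\}$. Let $\Gamma'\subset\Gamma$ be a subspace of dimension $k$, where $1\le k<N/2$. Assume it is non-degenerate, meaning that it is a graph over any $k$ of the coordinates. Let $m$ satisfy
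$$|\partial^a m(\xi)|\lesssim \operatorname{dist}(\xi,\Gamma')^{-|a|}$$
on $\Gamma\setminus\Gamma'$, up to order $D=N(2N+7)$. Define $T$ on Schwartz functions by
$$\int T(f_1,\dots,f_n)f_N=\Lambda(f_1,\dots,f_N)=\int_\Gamma m(\xi)\prod_{j=1}^N\hat f_j(\xi_j)\,d\xi_1\cdots d\xi_n .$$

Fix $\alpha_1,\dots,\alpha_N\in(0,\frac12)$ with $\sum\alpha_j=k$. Call $(p_1,\dots,p_n)\in(1,\infty]^n$ *admissible* if
$$\frac1{p_j}<1-\alpha_j\quad(j\le n),\qquad \frac1p:=\sum_{j=1}^n\frac1{p_j}>\alpha_N .$$

Let $W=W_1\times\dots\times W_d$ be a product of $\sigma$-finite measure spaces; $d=0$ is the scalar case. For $l\le d$ let $(r_1^l,\dots,r_n^l)$ be admissible, and put $1/r^l=\sum_j1/r_j^l$. Let $X_j$ and $X$ be the iterated Lebesgue spaces on $W$ with exponents $(r_j^1,\dots,r_j^d)$ and $(r^1,\dots,r^d)$. The innermost norm is taken over $W_d$.

For functions $f_j(x,w)$ the operator $T$ acts in $x$, and we write $F_j(x)=\|f_j(x,\cdot)\|_{X_j}$. For an interval $I$ put $\chi_I(x)=(1+\operatorname{dist}(x,I)/|I|)^{-1}$. A family of intervals $Q$ is *$\eta$-sparse* if there are disjoint sets $E_Q\subset Q$ with $|E_Q|\ge\eta|Q|$.

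**Theorem 1** (Benea–Muscalu [BM, Theorem 1]).

(a) *If $(p_1,\dots,p_n)$ is admissible, then $\|T\vec f\|_{L^p(\mathbb R;X)}\lesssim\prod_{j\le n}\|f_j\|_{L^{p_j}(\mathbb R;X_j)}$.*

(b) *Let $q,\kappa,s_1,\dots,s_N\in(0,\infty)$ satisfy $1/s_j<1-\alpha_j$ for $j\le n$ and $1/s_N<1/q-\alpha_N$. For all $\vec f$ and $v$ there is a $\frac1{16}$-sparse family $\mathcal S$ of dyadic intervals such that, with $F_N=|v|$,*
$$\big\|\,\|T\vec f\|_X\,v\big\|_q^q\lesssim\sum_{Q\in\mathcal S}|Q|\prod_{j=1}^N\Big(\frac1{|Q|}\int F_j^{s_j}\chi_Q^{\kappa}\Big)^{q/s_j}.$$

The tuples $\alpha$ in [BM] are convex combinations of indicator vectors of $k$-element sets, so they sum to $k$. The conditions there on $p_{n+1}$ and $r^l_{n+1}$ read $1/p>\alpha_N$ and $1/r^l>\alpha_N$. Thus the above is the full statement.

Write
$$\langle f\rangle_{s,I}=\Big(\frac1{|I|}\int_I|f|^s\Big)^{1/s},\qquad M_{\vec s}\vec f(x)=\sup_{I\ni x}\prod_j\langle f_j\rangle_{s_j,I},$$
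with the convention $0\cdot\infty=0$. The supremum is over all bounded intervals. We deduce both parts of the theorem from
$$\big\|\,\|T\vec f\|_X\,v\big\|_q\lesssim\|M_{\vec s}(F_1,\dots,F_n,v)\|_q.\tag{1}$$
We first prove (1) for *test functions*, meaning bounded measurable $f_j$ that vanish for large $|x|$. Section 6 then extends $T$, and (1), to all inputs for which the right side is finite.

### Earlier proofs

The scalar case of (a) is due to Lacey and Thiele [LT] for the bilinear Hilbert transform, and to Muscalu, Tao and Thiele [MTT] in general.

The only proof of the full theorem that I know is in [BM], which builds on [MTT, BM1, BM2]. It uses tree sizes and their John–Nirenberg bound, a tree selection algorithm, and a localized energy estimate iterated $k$ times. It then passes from restricted type to general functions, and runs the helicoidal induction separately in the Banach and quasi-Banach cases.

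Parts of that proof have known alternatives.

- For $n=2$ and $k=q=1$, the scalar sparse bound is due to Culiuc, Di Plinio and Ou [CDO1], using the outer measure embedding of [DO]. Di Plinio and Fragkos [DF] gave a quantitative version. These proofs use trees, sizes and multi-frequency Calderón–Zygmund decompositions, as does the recent endpoint theorem [D1].
- Culiuc, Di Plinio and Ou [CDO2] and Lorist and Nieraeth [LN] showed that scalar sparse bounds imply vector-valued ones. For quasi-Banach targets, [LN] takes as input a scalar bound with a small exponent $q$.

So the simplest previous route known to me combines the scalar time-frequency analysis of [BM], including its $q<1$ part, with [LN].

### What is new

The new contribution is the proof, which makes four simplifications.

1. **Only single coefficients are selected.** Lemma 3(b) bounds the square sum of the small coefficients lying under an *arbitrary* family of tops. We discard some tiles, which are counted by the gaps between top frequencies. The remaining tiles are automatically almost orthogonal. This replaces sizes and tree selection.
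2. **Exponents below 2 cost one truncation and one integration by parts.** This replaces restricted-type interpolation and multi-frequency decompositions.
3. **Rank $k$ reduces to rank one by colouring the tops.** No localized energy estimate is needed.
4. **The case $q<1$ follows from $q=1$ by one explicit choice of dual function.** This is Lemma 8, and it holds for any operator. As I recall, this implication is posed as a conjecture in [LN]. I know of no earlier proof.

Several ingredients are borrowed. Lemma 2 is the usual almost orthogonality computation [LT, MTT]. Lemma 4 and the discretization follow [MTT]. Selecting maximal tiles and removing the set where their counting function is large goes back to Carleson [C] and Fefferman [F]. Single-tile selection is known to suffice in Walsh models, and Di Plinio [D2] recently used it, together with phase-space projections, for the Fourier Carleson operator. I recall localization by a polynomial weight from [DF]. Lemma 9 and its use with Fubini's theorem come from [CDO2, LN].

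All of these ingredients are proved below. We assume only textbook real analysis, including the Hardy–Littlewood maximal theorem. We also use the converse of Hölder's inequality for iterated Lebesgue spaces with exponents in $(1,\infty)$ [BP]: for $H\ge0$,
$$\|H\|_{\vec p}=\sup\Big\{\int HG:\ G\ge0,\ \|G\|_{\vec p\,'}\le1\Big\}.$$

## 2. Wave packets

In Sections 2–4, $I,J,Q$ denote standard dyadic intervals and $t$ ranges over $2^{\mathbb Z}$. We use three elementary estimates:
$$\sum_{|I|=t}\chi_I^2\lesssim1,\qquad \int\chi_I^6\chi_{I'}^6\lesssim\int_{I'}\chi_I^3\quad(|I'|\le|I|),\qquad\sum_{I\subset J}\int_{J^c}\chi_I^3\lesssim|J|.\tag{2}$$
The second holds because $\chi_I(x)\chi_{I'}(x)\le2\chi_I(y)$ for $y\in I'$. In the third, the intervals of length $t$ contribute $O(t)$.

A *tile* is a pair $P=(I_P,\nu_P)$, where $I_P$ is dyadic and $\nu_P\in\mathbb Z$. Put
$$\Delta(P,\xi)=\big|\nu_P-|I_P|\xi\big|.$$
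A *wave packet* for $P$ is a function $\phi$ with $|\phi|\le\chi_{I_P}^6$ and $\operatorname{supp}\hat\phi\subset\{\Delta(P,\cdot)\le1\}$. Define
$$a_P(f)=\sup_\phi\frac1{|I_P|}\Big|\int f\bar\phi\Big|,$$
where the supremum is over wave packets for $P$. Two tiles $P,P'$ are *close* if some $\eta$ satisfies $\Delta(P,\eta)\le2$ and $\Delta(P',\eta)\le2$.

**Lemma 2.** *Let $\mathcal P$ be a finite set of tiles, and let $J_P\supset I_P$ be intervals. Suppose that for $P,P'\in\mathcal P$,*
$$P,P'\text{ close and }|I_{P'}|<|I_P|\quad\Longrightarrow\quad I_{P'}\cap J_P=\emptyset.\tag{3}$$
*Then for wave packets $\phi_P$ and coefficients $|c_P|\le6$,*
$$\Big\|\sum_Pc_P\phi_P\Big\|_2^2\lesssim\sum_P|c_P|^2|I_P|+\sum_P\int_{J_P^c}\chi_{I_P}^3 .$$

*Proof.* Expand the square. Only pairs whose spectra meet contribute.

Such pairs of equal length have $|\nu_P-\nu_{P'}|\le2$. By $2|c_Pc_{P'}|\le|c_P|^2+|c_{P'}|^2$ and the first estimate in (2), they contribute $O(\sum|c_P|^2|I_P|)$.

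Now fix $P$, and consider the shorter tiles $P'$ that contribute with it. They all satisfy $\Delta(P',\nu_P/|I_P|)\le2$. So they are close to $P$ and to each other, and at most five share the same interval. By (3), their intervals lie outside $J_P$, and any two are equal or disjoint. By the second estimate in (2), they contribute $O(\int_{J_P^c}\chi_{I_P}^3)$. ∎

Fix an integrable function $h\ge0$. The set $\Omega=\{M_1h>1\}$ is open, and $|\Omega|\lesssim\|h\|_1$. Call an interval $I$, or a tile with that interval, *good* if $I\not\subset\Omega$. On every interval containing a good $I$, the mean of $h$ is at most 1. Integrating over the level sets of $\chi_I^6$ gives
$$\int h\chi_I^6\le\int\chi_I^6=\tfrac75|I|\qquad(I\text{ good}).\tag{4}$$

With $\delta(x)=\operatorname{dist}(x,\Omega^c)$, we also have
$$\int h|H|\le\int\big(|H|+\delta|H'|\big)\qquad(H\in C^1).\tag{5}$$
To see this, note that $h\le1$ a.e. outside $\Omega$. On a component $(y,z)$ of $\Omega$, let $\mu\le1$ be the mean of $h$, and put $B(x)=\int_y^x(h-\mu)$. Both $\int_y^xh$ and $\mu(x-y)$ lie in $[0,x-y]$, so $|B(x)|\le x-y$. In the same way $|B(x)|\le z-x$. Hence $|B|\le\delta$, and (5) follows from
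$$\int_y^zh|H|=\mu\int_y^z|H|-\int_y^zB\,|H|'.$$

A *top* is a pair $(J,\xi)$, where $J$ is dyadic and $\xi\in\mathbb R$. For a finite family $\mathcal T$ of tops put $\|\mathcal T\|=\sum_{(J,\xi)\in\mathcal T}|J|$. Fix $K\ge4$; implicit constants may depend on it.

- A tile $P$ is *covered* by $(J,\xi)$ if $I_P\subset J$ and $\Delta(P,\xi)\le3$.
- A tile $P$ is *lacunary* for $(J,\xi)$ if $I_P\subset J$ and $4\le\Delta(P,\xi)\le K$.

**Lemma 3.** *Let $f=g+b$ with $g\in L^2$ and $|b|\le h$. Let $\mathcal P$ be a finite set of good tiles.*

(a) *If $a_P(f)>3$ on $\mathcal P$, then $\mathcal P$ is covered by a finite family $\mathcal T$ of tops with $\|\mathcal T\|\lesssim\|g\|_2^2$.*

(b) *If $a_P(f)\le6$ on $\mathcal P$, and each $P\in\mathcal P$ is lacunary for some top in a finite family $\mathcal T$, then*
$$\sum_{P\in\mathcal P}|I_P|\,a_P(f)^2\lesssim\|g\|_2^2+\|\mathcal T\|.$$

*Proof of (a).* Go through $\mathcal P$ in order of non-increasing length. Whenever $P$ is not yet covered, select it and add $(I_P,\nu_P/|I_P|)$ to $\mathcal T$.

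If two selected tiles are close and $|I_{P'}|<|I_P|$, then $\Delta(P',\nu_P/|I_P|)\le3$, so $I_{P'}\not\subset I_P$. Thus the selected tiles satisfy (3) with $J_P=I_P$.

By (4), $a_P(g)>1$. Choose wave packets with $\int g\bar\phi_P\ge|I_P|$. Summing over the selected tiles and using Lemma 2,
$$\|\mathcal T\|\le\|g\|_2\Big\|\sum\phi_P\Big\|_2\lesssim\|g\|_2\|\mathcal T\|^{1/2}.$$

*Proof of (b).* **Step 1: tiles that are also covered by $\mathcal T$.** Fix $x$, and let $\Xi$ be the set of frequencies of the tops whose interval contains $x$. A *gap* is an interval between consecutive points of $\Xi$.

Let $P\in\mathcal P$ be covered, with $x\in I_P$ and $|I_P|=t$. Since $P$ is also lacunary, the interval $\{\Delta(P,\cdot)\le K\}$ contains two points of $\Xi$ at distance at least $1/t$. So the gaps $\omega$ inside that interval satisfy $\sum t|\omega|\ge1$.

For a given gap $\omega$ and length $t$, at most $2K+1$ such tiles use $\omega$, and none does unless $t|\omega|\le2K$. The number of covered tiles with $x\in I_P$ is therefore at most
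$$(2K+1)\sum_\omega\ \sum_{t\le2K/|\omega|}t|\omega|\lesssim\#\Xi .$$
Integrating in $x$ shows that the covered tiles have total length $O(\|\mathcal T\|)$. Since $a_P(f)\le6$, we may discard them.

**Step 2: the other tiles are almost orthogonal.** Assign to each remaining $P$ a top $(J_P,\xi_P)\in\mathcal T$ for which it is lacunary. After splitting into $O(1)$ classes, we may assume that distinct lengths $|I_P|$ have ratio at least $K+2$. If $P,P'$ are close and $|I_{P'}|<|I_P|$, then
$$\Delta(P',\xi_P)\le2+(K+2)\frac{|I_{P'}|}{|I_P|}\le3.$$
Since $P'$ is not covered, $I_{P'}\not\subset J_P$. As $I_{P'}$ is the shorter of these two dyadic intervals, (3) holds.

Choose wave packets such that $c_P=|I_P|^{-1}\int f\bar\phi_P$ is real and at least $a_P(f)/2$. Put
$$G=\sum c_P\phi_P,\qquad S=\sum c_P^2|I_P|=\int f\bar G .$$
Enumerate the tops as $(J_i,\xi_i)$. Let $G_i$ and $S_i$ be the parts of these sums assigned to the $i$-th top. Each interval $I\subset J_i$ occurs $O(1)$ times in $G_i$. So Lemma 2 and the third estimate in (2) give
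$$\|G\|_2^2\lesssim S+\|\mathcal T\|,\qquad\|G_i\|_2^2\lesssim S_i+|J_i|.$$

**Step 3: the function $b$.** Cauchy–Schwarz on $J_i$, and (2) outside $J_i$, give
$$\|G_i\|_1\lesssim|J_i|^{1/2}(S_i+|J_i|)^{1/2}.$$

Let $H=e^{-2\pi\mathrm i\xi_ix}G_i$. Each function $e^{-2\pi\mathrm i\xi_ix}\phi_P$ in this sum has spectrum in $\{|\eta|\le(K+1)/|I_P|\}$. It is thus reproduced by convolution with a fixed Schwartz function at scale $|I_P|$, and its derivative is $O(|I_P|^{-1}\chi_{I_P}^6)$.

For good $I\subset J_i$ we have $\chi_I\le\chi_{J_i}$ and $\chi_I\le\min(1,|I|/\delta)$. Hence, where $\delta>0$,
$$\delta|H'|\lesssim\chi_{J_i}^2\sum_t\min\Big(\frac\delta t,\frac t\delta\Big)\sum_{|I|=t}\chi_I^2\lesssim\chi_{J_i}^2.$$
Now (5) gives $\int h|G_i|\lesssim|J_i|^{1/2}(S_i+|J_i|)^{1/2}$. By Cauchy–Schwarz in $i$,
$$S\le\|g\|_2\|G\|_2+\sum_i\int h|G_i|\lesssim\big(\|g\|_2+\|\mathcal T\|^{1/2}\big)\big(S+\|\mathcal T\|\big)^{1/2}.$$
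It follows that $S\lesssim\|g\|_2^2+\|\mathcal T\|$. ∎

## 3. The model sum

Let $Z$ be the set of $\nu\in\mathbb Z^N$ for which some $\zeta\in\Gamma$ satisfies
$$\max_j|\nu_j-\zeta_j|\le1,\qquad10n\le\operatorname{dist}(\zeta,\Gamma')\le40n.$$
The next lemma fixes the constant $K$.

**Lemma 4.** *There is $K=K(\Gamma')$ with the following property. Suppose $\nu\in Z$, $\gamma\in\Gamma'$, and $|\nu_i-\gamma_i|\le3$ for $k$ indices $i$. Then $|\nu_j-\gamma_j|\le K$ for all $j$, and $|\nu_j-\gamma_j|\ge4$ for at least two $j$. In particular, any $k$ coordinates of $\nu\in Z$ determine $\nu$ up to $O(1)$ possibilities.*

*Proof.* Choose $\gamma'\in\Gamma'$ with $|\nu-\gamma'|\lesssim1$. Then $\gamma-\gamma'\in\Gamma'$ has $k$ bounded coordinates, so it is bounded by non-degeneracy. This gives $K$.

Next, $z=\zeta-\gamma$ has $\sum z_j=0$ and $\sum|z_j|\ge10n$. If $n$ of its coordinates had modulus less than 5, the remaining one would have modulus less than $5n$, a contradiction. So $|z_j|\ge5$ for two indices $j$.

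For the last claim, take the $\gamma\in\Gamma'$ with the given $k$ coordinates. ∎

From now on, fix $\beta_1,\dots,\beta_N\in(0,\frac12)$ with $\sum\beta_j=k(1+\varepsilon)$ for some $\varepsilon>0$. Put $\sigma_j=1/(1-\beta_j)\in(1,2)$.

**Proposition 5.** *Let $\mathcal F$ be a finite set of pairs $(I,\nu)$ with $\nu\in Z$. Suppose $\rho=\sum_{j\le N}\int|f_j|^{\sigma_j}$ is finite. Then there is a set $E$ with $|E|\le C_0\rho$ and*
$$\sum_{(I,\nu)\in\mathcal F,\ I\not\subset E}|I|\prod_{j=1}^Na_{(I,\nu_j)}(f_j)\le C_0\rho .$$
*The constant $C_0$ depends only on $\Gamma'$ and $\beta$.*

*Proof.* **Levels.** Use Section 2 with $h=\sum|f_j|^{\sigma_j}$. Let $u$ range over $1,2,4,\dots$. Splitting according to whether $|f_j|\le u^{1-\beta_j}$ gives
$$u^{\beta_j}f_j=g+b,\qquad|g|^2\le uh,\qquad|b|\le h.\tag{6}$$
So Lemma 3 applies to $u^{\beta_j}f_j$, with $\|g\|_2^2\le u\rho$.

The set $E$ will contain $\Omega$. We therefore consider only terms $(I,\nu)$ with $I$ good and all $a_j:=a_{(I,\nu_j)}(f_j)$ nonzero. Since $|f_j|\le1+h$, (4) gives $a_j<3$. Let the *level* $u_j$ be the least $u$ with $u^{\beta_j}a_j>3$. By minimality,
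$$a_j\le6u_j^{-\beta_j}.\tag{7}$$

By Lemma 3(a), the tiles $(I,\nu_j)$ with $u_j=u$ are covered by a family $\mathcal T_{j,u}$ with $\|\mathcal T_{j,u}\|\lesssim u\rho$. Put
$$\mathcal N_{j,u}=\sum_{(J,\xi)\in\mathcal T_{j,u}}1_J,\qquad E=\Omega\cup\bigcup_{j,u}\{\mathcal N_{j,u}>u^{1+\varepsilon}\}.$$
By Chebyshev's inequality, $|E|\lesssim\rho$.

**Colours.** List $\mathcal T_{j,u}$ in order of non-increasing length. The *colour* of a top $(J,\xi)$ is the number of tops, up to and including it, whose interval contains $J$. Distinct tops of the same colour have disjoint intervals. If $J\not\subset E$, the colour is at most $u^{1+\varepsilon}$.

**Classes.** By symmetry it suffices to sum the terms with $I\not\subset E$ and $u_1\le\dots\le u_N$. For each such term and each $i\le k$, choose a top $(J_i,\xi_i)\in\mathcal T_{i,u_i}$ that covers $(I,\nu_i)$. Let $J=J_1\cap\dots\cap J_k$, and let $\gamma\in\Gamma'$ have first coordinates $\xi_1,\dots,\xi_k$.

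Apply Lemma 4 to $\nu$ and $|I|\gamma$. It gives two distinct indices $j,j'>k$ such that $(I,\nu_j)$ is lacunary for $(J,\gamma_j)$ and $(I,\nu_{j'})$ is lacunary for $(J,\gamma_{j'})$.

Form a class $\mathcal C$ of terms by fixing the levels $u_1,\dots,u_k$, the colours of the first $k-1$ tops, and the indices $j,j'$. Write $u=u_k$. Within $\mathcal C$, any point of $J$ determines the first $k-1$ tops. This has two consequences.

- A point $x$ lies in $J$ for at most $\mathcal N_{k,u}(x)$ of the $k$-tuples of tops that occur. So the family of tops $(J,\gamma_j)$ that occur has total length $O(u\rho)$.
- The interval $I$ determines $\nu_1,\dots,\nu_{k-1}$ up to $O(1)$ possibilities. By Lemma 4, the map $(I,\nu)\mapsto(I,\nu_j)$ is $O(1)$-to-one on $\mathcal C$.

Since $u_j\ge u$, (7) gives $u^{\beta_j}a_j\le6$. Lemma 3(b), applied to (6), now yields
$$\sum_{\mathcal C}|I|\,a_j^2\lesssim u^{1-2\beta_j}\rho,$$
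and likewise for $j'$. Use Cauchy–Schwarz on these two factors and (7) on the others:
$$\sum_{\mathcal C}|I|\prod_{i=1}^Na_i\lesssim\rho\,u^{1-\sum_{i\ge k}\beta_i}\prod_{i<k}u_i^{-\beta_i}.$$

For given $u_1,\dots,u_k$ there are $O(\prod_{i<k}u_i^{1+\varepsilon})$ classes. Summing over these, and over $u_1,\dots,u_{k-1}\le u$, gives at most a constant times
$$\rho\,u^{1+(k-1)(1+\varepsilon)-\sum_i\beta_i}=\rho\,u^{-\varepsilon}.$$
This is summable in $u$. ∎

## 4. The scalar estimate

**Proposition 6.** *For scalar test functions $f_1,\dots,f_n$ and measurable $g\ge0$,*
$$\int|T\vec f|\,g\lesssim\int M_{\vec\sigma}(f_1,\dots,f_n,g).$$

*Proof.* It suffices to show that
$$|\Lambda(f_1,\dots,f_N)|\lesssim\int\mathcal M,\qquad\mathcal M=M_{\vec\sigma}(f_1,\dots,f_N),$$
for nonzero Schwartz functions. Indeed, $\sigma_j<2<N$, so $\int\mathcal M\lesssim\prod\|f_j\|_N$. Then $T$ extends to a bounded map $(L^N)^n\to L^{N'}$, and the inequality extends to $(L^N)^N$ by continuity. Choosing the phase of $f_N$ and using monotone convergence gives the proposition.

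**Discretization.** Take nonnegative $\psi\in C_c^\infty(10n,40n)$ and $\theta\in C_c^\infty(-1,1)$ with $\sum_t\psi(tr)=1$ for $r>0$ and $\sum_{\mu\in\mathbb Z}\theta(\cdot-\mu)^2=1$. For $\zeta\in\Gamma$ put
$$m_{t,\nu}(\zeta)=m(\zeta/t)\,\psi(\operatorname{dist}(\zeta,\Gamma'))\prod_j\theta(\zeta_j-\nu_j).$$
This vanishes unless $\nu\in Z$, and on $\Gamma\setminus\Gamma'$ we have
$$m(\xi)=\sum_{t,\nu}m_{t,\nu}(t\xi)\prod_j\theta(t\xi_j-\nu_j).$$

As a function of $\zeta_1,\dots,\zeta_n$, each $m_{t,\nu}$ is supported in a cube of side 2 and has $C^D$ norm $O(1)$. So its Fourier transform is $O((1+|y|)^{-D})$. Let $\Pi_{t,\mu}$ be the multiplier with symbol $\theta(t\xi-\mu)$. Fourier inversion gives $|\Lambda|\lesssim\sum_I\sum_{\nu\in Z}\Lambda_{I,\nu}$, where
$$\Lambda_{I,\nu}=\int_{\mathbb R^n}\int_I\prod_{j=1}^N|\Pi_{t,\nu_j}f_j(x+ty_j)|\,\frac{dx\,dy}{(1+|y|)^D},\qquad t=|I|,\quad y_N=0.$$

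**Localization.** Let $Q\supset I$ have centre $c$, and put $p_Q(x)=(1+(x-c)^2/|Q|^2)^N$. Then $p_Q\lesssim\chi_I^{-2N}$. For $x\in I$ we can write $\Pi_{t,\nu_j}f_j(x+ty_j)=t^{-1}\int f_j\bar\varphi$, where
$$\operatorname{supp}\hat\varphi\subset\{|t\xi-\nu_j|\le1\},\qquad|\varphi|\lesssim(1+|y|)^{2N+6}\chi_I^{2N+6}.$$
Multiplication by a polynomial does not enlarge the spectrum. So $p_Q\varphi$ is $O((1+|y|)^{2N+6})$ times a wave packet for $(I,\nu_j)$. By the choice of $D$,
$$\Lambda_{I,\nu}\lesssim|I|\prod_ja_{(I,\nu_j)}(f_j/p_Q)\qquad(I\subset Q).\tag{8}$$

We also have
$$\prod_j|Q|^{-1/\sigma_j}\|f_j/p_Q\|_{\sigma_j}\lesssim\inf_Q\mathcal M.\tag{9}$$
To see this, use $\|f_j/p_Q\|_{\sigma_j}\lesssim\sum_{l_j\ge0}4^{-Nl_j}\|f_j1_{2^{l_j}Q}\|_{\sigma_j}$ and expand the product. In each term enlarge all the intervals to $2^lQ$, where $l=\max l_j$. That term is then at most $4^{-N\sum l_j}\,2^{Nl}\inf_Q\mathcal M$, which is summable.

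**Iteration.** Fix a finite set $\mathcal F$ of pairs $(I,\nu)$. Let $S(Q)$ be the sum of $\Lambda_{I,\nu}$ over the pairs in $\mathcal F$ with $I\subset Q$.

Apply Proposition 5 to multiples of the functions $f_j/p_Q$, normalized so that each contributes $|Q|/(2NC_0)$ to $\rho$. Then $|E|\le|Q|/2$. By (8) and (9), the terms of $S(Q)$ with $I\not\subset E$ sum to $O(|Q|\inf_Q\mathcal M)$. Hence
$$S(Q)\le C\int_{Q\setminus E}\mathcal M+\sum_{Q'}S(Q'),$$
where $Q'$ runs over the maximal dyadic intervals contained in $Q\cap E$. These are disjoint and shorter than $Q$, and $S$ vanishes on sufficiently short intervals. Induction on the length gives $S(Q)\le C\int_Q\mathcal M$.

Apply this to $[0,2^l)$ and $[-2^l,0)$ for large $l$, and then take the supremum over $\mathcal F$. ∎

## 5. Three lemmas on maximal functions

This section does not involve $T$. If one of the functions vanishes a.e., the statements below are trivial. Otherwise $M_{\vec s}\vec F\equiv\infty$ unless each $F_j$ is locally in $L^{s_j}$. So we assume that all functions are nonzero and all averages are finite.

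We use the two shifted dyadic grids
$$\mathcal D^\pm=\big\{2^i\big([0,1)+l\pm(-1)^i/3\big):i,l\in\mathbb Z\big\}.$$
At scale $2^i$, the endpoints of the two grids are at least $2^i/3$ apart. So every bounded interval lies in a member of $\mathcal D^+\cup\mathcal D^-$ at most six times as long. Thus $M_{\vec s}\lesssim M^+_{\vec s}+M^-_{\vec s}$, where $M^\pm_{\vec s}$ uses only intervals of $\mathcal D^\pm$.

The first lemma is the standard construction of principal intervals.

**Lemma 7.** *Given $F_1,\dots,F_N$ and $s_j\in(0,\infty)$, there are $\frac18$-sparse families $\mathcal S^\pm\subset\mathcal D^\pm$ with the following property. Each $I\in\mathcal D^\pm$ lies in a smallest $I^*\in\mathcal S^\pm$, and $\langle F_j\rangle_{s_j,I}\lesssim\langle F_j\rangle_{s_j,I^*}$ for all $j$. Consequently, for $0<q<\infty$,*
$$\|M_{\vec s}\vec F\|_q^q\approx\sum_\pm\sum_{Q\in\mathcal S^\pm}|Q|\prod_j\langle F_j\rangle_{s_j,Q}^q.\tag{10}$$

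*Proof.* Fix a grid. For $i\ge0$, let $Q_i$ be its interval of length $2^i$ containing 0. Start by choosing $Q_0$ and the intervals $Q_i\setminus Q_{i-1}$, which together partition $\mathbb R$.

Inside each chosen $Q$, choose the maximal grid intervals $I$ with $\langle F_j\rangle_{s_j,I}^{s_j}>2N\langle F_j\rangle_{s_j,Q}^{s_j}$ for some $j$, and repeat. These intervals cover at most half of $Q$; let $E_Q$ be the rest. Finally add the $Q_i$ with $i\ge1$, transferring to $Q_i$ half of the set reserved for $Q_i\setminus Q_{i-1}$. The resulting family is $\frac18$-sparse and has the stated property.

In (10), the bound $\lesssim$ follows from that property, and the bound $\gtrsim$ follows by integrating over the sets $E_Q$. ∎

**Lemma 8.** *Let $0<\beta,\tau<1$ and $\sigma_1,\dots,\sigma_n\in(0,\infty)$. Put $\sigma_N=1/(1-\beta)$ and $1/\sigma=1/\tau-\beta$. Suppose that $U\ge0$ and $f_1,\dots,f_n$ satisfy*
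$$\int Ug\le\int M_{(\sigma_1,\dots,\sigma_n,\sigma_N)}(\vec f,g)\qquad\text{for all }g\ge0.$$
*Then for all $v$,*
$$\|Uv\|_\tau\lesssim\|M_{(\sigma_1,\dots,\sigma_n,\sigma)}(\vec f,v)\|_\tau.$$

*Proof.* Let $B$ be the $\tau$-th power of the right side, and assume $B<\infty$. Put
$$\omega=|v|^\sigma,\qquad\omega_I=\langle\omega\rangle_{1,I},\qquad A_I=\prod_{j\le n}\langle f_j\rangle_{\sigma_j,I}.$$
Note that $\tau/\sigma=1-\beta\tau$. Below, $I$ ranges over the intervals of $\mathcal D^+\cup\mathcal D^-$ with $A_I\omega_I>0$. Define
$$V=\sup_IA_I\,\omega_I^{-\beta}1_I,\qquad g=\omega^{1-\beta}V^{\tau-1}.$$
The function $V$ is positive everywhere.

First, $V\ge A_I\omega_I^{-\beta}$ on $I$, so
$$A_I\langle g\rangle_{\sigma_N,I}\le A_I\,\omega_I^{1-\beta}\big(A_I\omega_I^{-\beta}\big)^{\tau-1}=\big(A_I\langle v\rangle_{\sigma,I}\big)^\tau.$$
The hypothesis therefore gives $\int Ug\lesssim B$.

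Second, we claim that $\int V^\tau\omega\lesssim B$. Fix a grid interval $Q$, and put $V_Q=\sup\omega_I^{-1}1_I$, the supremum being over $I\subset Q$ in the same grid. The set $\{V_Q>\lambda\}$ is a disjoint union of intervals $I\subset Q$ with $\int_I\omega<|I|/\lambda$. So its $\omega$-measure is at most $|Q|\min(\omega_Q,1/\lambda)$. Since $0<\beta\tau<1$, integration in $\lambda$ gives
$$\int V_Q^{\beta\tau}\omega\lesssim|Q|\,\omega_Q^{1-\beta\tau}=|Q|\langle v\rangle_{\sigma,Q}^\tau.$$
Lemma 7, applied to $(\vec f,v)$, gives $V^\tau\lesssim\sum_\pm\sum_{Q\in\mathcal S^\pm}A_Q^\tau V_Q^{\beta\tau}$. The claim now follows from (10).

In particular $V<\infty$ a.e. where $\omega>0$. Hölder's inequality gives
$$\int|Uv|^\tau=\int(Ug)^\tau(V^\tau\omega)^{1-\tau}\lesssim B^\tau B^{1-\tau}=B.\qquad∎$$

**Lemma 9.** *Let $0<s_j<r_j\le\infty$ for $j\le N$, and let $\sum_j1/r_j=1/\tau>0$. Let $W_0$ be $\sigma$-finite, and put $F_j(x)=\|f_j(x,\cdot)\|_{L^{r_j}(W_0)}$. Then, with $M_{\vec s}$ acting in $x$,*
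$$\|M_{\vec s}\vec f\|_{L^\tau(\mathbb R\times W_0)}\lesssim\|M_{\vec s}\vec F\|_{L^\tau(\mathbb R)}.$$

*Proof.* Apply Lemma 7 to $\vec F$, and fix $Q\in\mathcal S^\pm$. Let $Q'$ run over the maximal members of the same family strictly inside $Q$. Define $g_j(\cdot,w)$ to equal $\langle f_j(\cdot,w)\rangle_{s_j,Q'}$ on each $Q'$, to equal $|f_j(\cdot,w)|$ on the rest of $Q$, and to vanish outside $Q$.

If $I^*=Q$, then $f_j$ and $g_j$ have the same $L^{s_j}$ average on $I$. Moreover,
$$\|g_j(x,\cdot)\|_{r_j}\lesssim\langle F_j\rangle_{s_j,Q}\qquad\text{for a.e. }x\in Q.$$
On $Q'$, Minkowski's inequality bounds the left side by $\langle F_j\rangle_{s_j,Q'}$, and the parent $I$ of $Q'$ has $I^*=Q$. On the rest of $Q$ the bound follows from Lebesgue differentiation.

By Hölder's inequality and the maximal theorem,
$$\Big\|\sup_{I^*=Q}1_I\prod_j\langle f_j\rangle_{s_j,I}\Big\|^\tau_{L^\tau(\mathbb R\times W_0)}\le\prod_j\|M_{s_j}g_j\|_{L^{r_j}(\mathbb R\times W_0)}^\tau\lesssim|Q|\prod_j\langle F_j\rangle_{s_j,Q}^\tau.$$
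Sum over $Q$ and use (10). ∎

## 6. Proof of Theorem 1

**Exponents.** All the hypotheses are strict inequalities. So we can choose $\beta_j\in(\alpha_j,\frac12)$ such that, with $\sigma_j=1/(1-\beta_j)$,
$$\sigma_j<s_j,\quad\sigma_j<r_j^l\quad(j\le n),\qquad\beta_N<\frac1{r^l},\qquad\beta_N<\frac1q-\frac1{s_N}.$$
Then $\sum\beta_j>k$, so Proposition 6 applies. Fix $0<\tau<\min(1,q,r^1,\dots,r^d)$, and define
$$\frac1\sigma=\frac1\tau-\beta_N,\qquad\frac1{r_*^l}=\frac1\tau-\frac1{r^l},\qquad\frac1{q_*}=\frac1\tau-\frac1q,\qquad\frac1{s_*}=\frac1\sigma-\frac1{s_N}.$$
Then $\sigma<r_*^l$ and $0<s_*<q_*$. Let $Y$ be the iterated space with exponents $(r_*^1,\dots,r_*^d)$, and write $\widetilde M=M_{(\sigma_1,\dots,\sigma_n,\sigma)}$.

**Proof of (1) for test functions.** Since $T:(L^N)^n\to L^{N'}$ is continuous, $T\vec f$ has a jointly measurable version on $\mathbb R\times W$. Let $G(x,w)\ge0$ be such that $G_0(x)=\|G(x,\cdot)\|_Y$ satisfies $\|G_0\|_{q_*}\le1$. Then
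$$\begin{aligned}
\|T\vec f\cdot vG\|_{L^\tau(\mathbb R\times W)}
&\lesssim\|\widetilde M(f_1,\dots,f_n,vG)\|_{L^\tau(\mathbb R\times W)}\\
&\lesssim\|\widetilde M(F_1,\dots,F_n,vG_0)\|_\tau\\
&\le\|M_{\vec s}(F_1,\dots,F_n,v)\|_q\,\|M_{s_*}G_0\|_{q_*}.
\end{aligned}\tag{11}$$
The first line is Proposition 6 and Lemma 8, applied for each $w$. The second is Lemma 9, applied in $W_d,\dots,W_1$ in turn. The third is Hölder's inequality, first in the averages and then in $x$.

The last factor is $O(1)$ by the maximal theorem. Take the supremum over $G$, and apply the converse Hölder inequality to $|T\vec f\cdot v|^\tau$. This proves (1).

**General inputs.** Suppose the right side of (1) is finite. Put $f_j^R=f_j1_{\{|f_j|\le R,\ |x|\le R\}}$. By $\sigma$-finiteness we can take $G>0$ everywhere. The last two inequalities of (11) hold for arbitrary functions, so $H=\widetilde M(\vec f,vG)$ lies in $L^\tau(\mathbb R\times W)$.

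If one $f_j$ in $H$ is replaced by $f_j-f_j^R$, the result decreases to 0 a.e. as $R\to\infty$. Indeed, fix $w$ with $H(\cdot,w)\in L^\tau$. Intervals longer than $\ell$ contribute at most $\ell^{-1/\tau}\|H(\cdot,w)\|_\tau$. For fixed $\ell$, the contribution of the shorter intervals tends to 0 a.e., by the weak $(1,1)$ inequality applied locally to $|f_j-f_j^R|^{\sigma_j}$.

By dominated convergence, multilinearity and the first line of (11), the functions $T(\vec f^R)\,vG$ are Cauchy in $L^\tau(\mathbb R\times W)$. Their limit defines $T\vec f$ where $v\ne0$. Fatou's lemma along an a.e. convergent subsequence gives (1).

**Part (a).** In (1) take $q=p$, $v=1$ and $s_N$ large. For $j\le n$ choose $s_j$ with $1/p_j<1/s_j<1-\alpha_j$. Then
$$\|T\vec f\|_{L^p(\mathbb R;X)}\lesssim\prod_{j\le n}\|M_{s_j}F_j\|_{p_j}\lesssim\prod_{j\le n}\|F_j\|_{p_j}.$$

**Part (b).** We may assume that no $F_j$ vanishes a.e. We may also assume that each $F_j$ is locally in $L^{s_j}$, since otherwise a single interval makes the sparse sum infinite. By (10), the $q$-th power of the right side of (1) is bounded by a constant times the sum over one of the two families $\mathcal S^\pm$.

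For each $Q$ in that family, choose a standard dyadic interval $\widetilde Q$ of the same length that contains at least half of $E_Q$. The map $Q\mapsto\widetilde Q$ is at most two-to-one, its image is $\frac1{16}$-sparse, and $\chi_{\widetilde Q}\ge\frac12$ on $Q$. This image is the required family $\mathcal S$. ∎

## References

[BM] C. Benea, C. Muscalu, *Sparse domination via the helicoidal method*, Rev. Mat. Iberoam. 37 (2021), 2037–2118; arXiv:1707.05484.

[BM1] C. Benea, C. Muscalu, *Multiple vector-valued inequalities via the helicoidal method*, Anal. PDE 9 (2016).

[BM2] C. Benea, C. Muscalu, *Quasi-Banach valued inequalities via the helicoidal method*, J. Funct. Anal. 273 (2017), 1295–1353.

[BP] A. Benedek, R. Panzone, *The spaces $L^P$, with mixed norm*, Duke Math. J. 28 (1961), 301–324.

[C] L. Carleson, *On convergence and growth of partial sums of Fourier series*, Acta Math. 116 (1966), 135–157.

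[CDO1] A. Culiuc, F. Di Plinio, Y. Ou, *Domination of multilinear singular integrals by positive sparse forms*, J. Lond. Math. Soc. 98 (2018), 369–392.

[CDO2] A. Culiuc, F. Di Plinio, Y. Ou, *A sparse estimate for multisublinear forms involving vector-valued maximal functions*, Bruno Pini Math. Anal. Semin. 8 (2017).

[D1] F. Di Plinio, *The critical line for modulation invariant bilinear multipliers*, arXiv:2611.02768.

[D2] F. Di Plinio, *Carleson's theorem in every UMD space*, arXiv:2612.09966.

[DF] F. Di Plinio, A. Fragkos, *The weak-type Carleson theorem via wave packet estimates*, arXiv:2204.08051.

[DO] F. Di Plinio, Y. Ou, *A modulation invariant Carleson embedding theorem outside local $L^2$*, J. Anal. Math. 135 (2018).

[F] C. Fefferman, *Pointwise convergence of Fourier series*, Ann. of Math. 98 (1973), 551–571.

[LN] E. Lorist, Z. Nieraeth, *Sparse domination implies vector-valued sparse domination*, Math. Z. 301 (2022); arXiv:2003.02233.

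[LT] M. Lacey, C. Thiele, *$L^p$ estimates on the bilinear Hilbert transform for $2<p<\infty$*, Ann. of Math. 146 (1997), 693–724; *On Calderón's conjecture*, Ann. of Math. 149 (1999), 475–496.

[MTT] C. Muscalu, T. Tao, C. Thiele, *Multi-linear operators given by singular multipliers*, J. Amer. Math. Soc. 15 (2002), 469–496.
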